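\documentclass[pra,twocolumn]{revtex4}
\usepackage{amsmath}
\usepackage{amssymb}

\begin{document}
\title{Perfect Zitterbewegung oscillations of arbitrary amplitude in arbitrary Kitaev chains}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Zitterbewegung (ZB) in the Kitaev chain is known to be free of damping and distortion at a fine-tuned parameter point, where its amplitude is one lattice site. We show that on-site gate pulses can produce such oscillations, with any amplitude $L$, in every chain whose hopping $w_j$ and pairing $d_j$ are bounded and bounded away from zero, however disordered. The motion is exactly periodic, and the distortion at the turning points can be made arbitrarily small for all wavepackets at once. We also determine the highest possible frequency at large $L$. A half period $\pi L/(4J)+O(L^{2/3})$, with $J=\inf_j\max(|w_j|,|d_j|)$, is attainable with a distortion below any power of $1/L$, and no drive can improve the leading coefficient. The speed of perfect ZB is therefore set by the larger of the two couplings alone.
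\end{abstract}

\maketitle

\section{Introduction}

Zitterbewegung (ZB) is the trembling of a wavepacket caused by interference between branches of positive and negative energy \cite{ZB}. It has been simulated with trapped ions \cite{ion} and cold atoms \cite{cold}, is expected in many solids \cite{review}, and has more recently been proposed as a probe of band topology \cite{topo}. The effect is usually small and transient, because the momentum components of a packet oscillate at different frequencies and soon dephase \cite{Lock}.

Zhang and Gong \cite{ZG} found an exception in the Kitaev chain \cite{Kitaev}. At zero chemical potential, with the hopping equal to the pairing $d$, packets of any width oscillate forever and recover their shape at each turning point. They also showed that resonant sign reversals of the hopping turn the oscillation into a drift of speed $4d/\pi$. Their perfect ZB needs a clean, fine-tuned chain, and its amplitude is a single site. In this paper we remove both restrictions, using the on-site potentials as the only control, and we find how fast the resulting oscillations can be. The price is a rapid drive and a distortion that is arbitrarily small rather than zero.

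Several earlier results bear on this problem. A modulated chemical potential renormalizes the couplings of a Kitaev chain \cite{Benito}. One may use such a renormalization to restore the fine-tuned point, but the speed is then set by the \emph{smaller} coupling. Complete transfers on alternating bonds give dispersionless Floquet channels \cite{Budich}. Applied to the larger coupling $J$, they give the speed $2J/\pi$. Rapid-cycle Thouless pumps \cite{Malikis} return a filled band to itself, but are not designed to preserve the shape of a packet. As for speed limits, there are bounds for static state transfer \cite{Yung}, for pumping \cite{OT}, and for the reversal of a spin chain \cite{Bapat}. Closest to ours is the work of Ran \cite{Ran}, who bounds the motion of the entanglement angles of a Gaussian state by the trace norm of the coupling across a cut. Our lower bound is the same type of inequality, applied to a propagator, and we claim no novelty for that idea. The main contribution here is a drive that attains the bound asymptotically on all bonds of an arbitrary chain simultaneously. It yields (i) undamped ZB of any amplitude without fine tuning of the couplings, and (ii) the optimal speed $4J/\pi$, which is twice that of successive transfers and does not depend on the smaller coupling.

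\section{ZB in an arbitrary Kitaev chain}

\subsection{General results}

We set $\hbar=1$ and consider the infinite chain
\begin{equation}\label{H}
H=-\sum_j\mu_j(t)c_j^\dag c_j-\sum_j(w_jc_j^\dag c_{j+1}+d_jc_j^\dag c_{j+1}^\dag+{\rm H.c.}).
\end{equation}
The $w_j$ and $d_j$ are fixed complex numbers. Define
\begin{eqnarray}
J&=&\inf_j\max(|w_j|,|d_j|),\nonumber\\
\kappa&=&\inf_j\min(|w_j|,|d_j|),\nonumber\\
\Lambda&=&\sup_j(|w_j|+|d_j|).
\end{eqnarray}
We assume only that $\kappa>0$ and $\Lambda<\infty$. The control is the total on-site potential, which includes any static disorder. By a \emph{drive} we mean bounded, piecewise continuous functions $\mu_j(t)$, together with finitely many instantaneous kicks $c_j\to e^{i\theta_j}c_j$ per period. A kick is the limit of a short, strong gate pulse.

A wavepacket is an excitation $\gamma=\sum_j(u_jc_j^\dag+v_jc_j)$ on top of any background state. It evolves by $\dot\gamma=-i[H,\gamma]$, so the spinor $(u_j,v_j)$ obeys a Schr\"odinger equation with a Bogoliubov--de Gennes matrix $h(t)$. We write $U(t)$ for its propagator and $\|\cdot\|$ for the operator norm. The block of $h$ leading from site $j$ to site $j+1$ is
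\begin{equation}\label{B}
B_j=\left(\begin{array}{cc}-w_j^*&d_j\\-d_j^*&w_j\end{array}\right).
\end{equation}
Its singular values are $|w_j|+|d_j|$ and $\big||w_j|-|d_j|\big|$, so its trace norm is
\begin{equation}\label{trace}
\|B_j\|_1=2\max(|w_j|,|d_j|).
\end{equation}

It is convenient to use the Majorana operators $a_j=c_j^\dag+c_j$ and $b_j=i(c_j^\dag-c_j)$. At the point studied in Ref.~\cite{ZG}, namely $\mu_j=0$ and $w_j=d_j=d>0$, we have $H=id\sum_jb_ja_{j+1}$ and
\begin{eqnarray}\label{magic}
b_j&\to&\cos(2dt)\,b_j-\sin(2dt)\,a_{j+1},\nonumber\\
a_j&\to&\cos(2dt)\,a_j+\sin(2dt)\,b_{j-1}.
\end{eqnarray}
Thus the $b$ and $a$ halves of an electron move in opposite directions. (Reference \cite{ZG} describes the motion as a separation of particle and hole. Since $c_k^\dag$ and $c_{-k}$ carry the same Fourier phase, the particle and hole components of $b_j$ in fact move together. The amplitude and period are unaffected.) After the half period $\pi/(4d)$ the propagator is the case $L=1$ of
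\begin{equation}\label{SL}
S_L:\qquad b_j\to-a_{j+L},\qquad a_j\to b_{j-L},
\end{equation}
and after a full period it is $S_1^2=-1$.

Accordingly, we say that a drive of period $2\tau$ produces \emph{perfect ZB of amplitude $L$ and distortion $\epsilon$}, with $0\le\epsilon<1$, if
\begin{equation}\label{def}
U(2\tau)=\pm1,\qquad\|U(\tau)-S_L\|\le\epsilon .
\end{equation}
The first condition is exact. The oscillation therefore never decays, and the distortion does not accumulate from one period to the next. The second condition covers packets of every shape and width at once.

Without driving, exact oscillations of this kind are confined to $L=1$, whatever the parameters in Eq.~(\ref{H}). Indeed, if $e^{-ih\tau}=S_L$, then $h$ commutes with $S_L$, and
\begin{equation}
\langle b_j|h|a_{j'}\rangle=-\langle a_{j+L}|h|b_{j'-L}\rangle .
\end{equation}
The left side vanishes for $|j-j'|>1$. If $L\ge2$, the right side vanishes for $|j-j'|\le1$. Then $h$ cannot turn any $b$ into an $a$, which is a contradiction.

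The main result of this work consists of the following three statements, valid for every chain (\ref{H}).

(A) Every drive satisfying Eq.~(\ref{def}) has
\begin{equation}\label{A}
\tau\ge\frac{L\arccos\epsilon}{2J}.
\end{equation}

(B) For every $L\ge1$ and every $\epsilon>0$, there is a drive satisfying Eq.~(\ref{def}) with
\begin{equation}\label{Bres}
\tau\le\frac{\pi L}{2J}+\frac{8\pi}{\kappa}.
\end{equation}

(C) For every $p>0$ and all $L$ above a threshold depending only on $p$, there is a drive satisfying Eq.~(\ref{def}) with $\epsilon=L^{-p}$ and
\begin{equation}\label{C}
\tau\le\frac{\pi L}{4J}+\frac{CL^{2/3}}{J}+\frac{8\pi}{\kappa},
\end{equation}
where $C$ is an absolute constant.

By (A) and (C), the optimal speed $L/\tau$ at distortion $L^{-p}$ tends to $4J/\pi$ as $L\to\infty$. We prove (A) next, and (B) and (C) in Sec.~\ref{drive}.

\subsection{Speed limit of perfect ZB oscillations}

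The idea is that $L$ modes must cross each bond during a half period. Each crossing is a rotation by $\pi/2$, and the bond limits the total angular velocity \cite{Ran}. We give a direct proof that covers the infinite chain and nonzero $\epsilon$.

Fix a bond $(j,j+1)$. Let $P$ project onto the sites to its right, and put $\bar P=1-P$ and $B=Ph\bar P$. The only nonzero block of $B$ is $B_j$. Define
\begin{equation}
U_+=PU\bar P,\qquad U_-=\bar PU\bar P,\qquad Y=U_+^\dag U_+ ,
\end{equation}
so that $U_-^\dag U_-=\bar P-Y$ and $Y(0)=0$. Kicks commute with $P$ and leave $Y$ unchanged. Between kicks, $[h,P]=B^\dag-B$ gives
\begin{equation}
\dot Y=i(U_-^\dag B^\dag U_+-U_+^\dag BU_-).
\end{equation}
In particular, $Y$ is of trace class. For a real polynomial $\vartheta$ with $\vartheta(0)=0$ we obtain
\begin{eqnarray}\label{rate}
\Big|\frac{d}{dt}{\rm Tr}\,\vartheta(Y)\Big|&\le&2\|B\|_1\,\|U_-\vartheta'(Y)U_+^\dag\|\nonumber\\
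&\le&2\|B\|_1\max_{0\le y\le1}\sqrt{y(1-y)}\,|\vartheta'(y)|,\qquad
\end{eqnarray}
where the second line uses the polar decompositions of $U_\pm$.

Now $1/[2\sqrt{y(1-y)}]=[1-(1-2y)^2]^{-1/2}$ is a power series in $(1-2y)^2$ with positive coefficients. Let $\vartheta_N'$ be its $N$th partial sum. Then the right side of Eq.~(\ref{rate}) is at most $\|B\|_1$. Each $\vartheta_N$ is nonnegative and increasing on $[0,1]$, and $\vartheta_N(y)\to\arcsin\sqrt y$ by monotone convergence.

The operator $S_L$ carries the $L$-dimensional span of $b_{j-L+1},\dots,b_j$ to the right of the bond. By Eq.~(\ref{def}), every unit vector $\psi$ in this span has $\|\bar PU(\tau)\psi\|\le\epsilon$. The min-max principle then shows that $Y(\tau)$ has at least $L$ eigenvalues not below $1-\epsilon^2$. Integrating Eq.~(\ref{rate}) and letting $N\to\infty$, we find
\begin{equation}\label{limit}
L\arccos\epsilon\le\int_0^\tau\|B\|_1\,dt .
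\end{equation}
Equation (\ref{trace}) and the infimum over $j$ give (A).

The derivation of Eq.~(\ref{limit}) also allows time-dependent $w_j$ and $d_j$. At the fine-tuned point it shows that both the free oscillation and the resonant drift of Ref.~\cite{ZG} are exactly time optimal, since they advance one site in the time $\pi/(4d)$. What remains is to reach the limit when the couplings are unequal.

\section{Perfect ZB oscillations subject to gate driving}\label{drive}

The construction rests on a simple picture. In a uniform chain with hopping $J$ and no pairing, momentum $k$ travels at the speed $2J|\sin k|$. The average over $k$ is exactly $4J/\pi$. If we shift the momenta repeatedly, while keeping right movers moving right and left movers moving left, every component acquires this average speed and the dispersion cancels. The obstacle is the band edges, where right and left movers meet. We show that the corrections needed there take a vanishing fraction of the time.

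\subsection{Selecting the couplings}

We set $\mu_j=0$ between kicks and use the averaging method of dynamical decoupling \cite{Viola}. On each bond, select either the hopping or the pairing. Choose signs $s_j=\pm1$ that change across precisely those bonds where the pairing is selected. Put $f_j=c_j$ if $s_j=1$ and $f_j=c_j^\dag$ otherwise. Then bond $j$ reads
\begin{equation}
g_jf_j^\dag f_{j+1}+g_j'f_j^\dag f_{j+1}^\dag+{\rm H.c.},
\end{equation}
where $|g_j|$ is the modulus of the selected coupling.

Placing the evolution between a kick and its inverse multiplies $g_j$ by $e^{i(\theta_{j+1}-\theta_j)}$ and $g_j'$ by $e^{-i(\theta_j+\theta_{j+1})}$, with phases $\theta_j$ of our choice. Given complex numbers $z_j$ with $|z_j|\le1$, solve
\begin{equation}
\theta_{j+1}^\pm-\theta_j^\pm=\arg z_j\pm\arccos|z_j| .
\end{equation}
Spend equal times in the four patterns $\theta_j^\pm$ and $\theta_j^\pm+\pi/2$. The shift by $\pi/2$ reverses $g_j'$ and preserves $g_j$, so the average Hamiltonian is
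\begin{equation}\label{av}
H_{\rm av}=\sum_j(z_jg_jf_j^\dag f_{j+1}+{\rm H.c.}).
\end{equation}
If one cycle lasts $\Delta t$, the Trotter error after a time $T$ is $O(\Lambda^2T\Delta t)$ in operator norm. It can be made as small as we wish without lengthening the protocol. Our protocols have finitely many stages, so we may work with Eq.~(\ref{av}) from now on.

Call a set of gates on disjoint bonds a \emph{layer}. A Gaussian gate on a bond is an SO(4) rotation of its four Majorana operators. It is a product of two SU(2) rotations, one generated by hopping and kicks and the other by pairing and kicks. By the Euler decomposition, each needs the coupling to act through an angle of at most $\pi/2$. Hence any SO(4) layer takes a time of at most $\pi/\kappa$.

A layer of O(4) gates is an SO(4) layer times a pattern of sign changes, and the latter costs two more layers. To see this, order the Majorana operators as $\gamma_n=\dots,a_j,b_j,a_{j+1},\dots$, and let $D_n$ be the desired signs. On the infinite chain we can solve $e_{n-1}e_n=D_n$ with $e_n=\pm1$. We then multiply both $\gamma_n$ and $\gamma_{n+1}$ by $e_n$, for every $n$. This requires one kick and two SO(4) layers.

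For the rest of the paper, $f_j$ refers to the selection of the \emph{larger} coupling on every bond, so that $|g_j|\ge J$. Equation (\ref{av}) then provides uniform hopping of strength $J$. It also provides any layer of U(2) gates on the $f_j$ in the time $\pi/(2J)$. For even $L$, define the counterflow of the two sublattices,
\begin{equation}\label{Z}
Z_L:\qquad f_j\to f_{j+(-1)^jL}.
\end{equation}
The Majorana operators of $f_j$ are $a_j$ and $s_jb_j$. Let $Q$ be the O(4) layer
\begin{eqnarray}
(b_{2m},b_{2m+1})&\to&(a_{2m},\,s_{2m}b_{2m}),\nonumber\\
(a_{2m},a_{2m+1})&\to&(a_{2m+1},\,s_{2m+1}b_{2m+1}).
\end{eqnarray}
Then $Q^{-1}Z_LQ$ sends $b_j\to b_{j+L}$ and $a_j\to a_{j-L}$. With $R$ the kick $a_j\to b_j$, $b_j\to-a_j$, we have
\begin{equation}\label{reduce}
S_L=R\,Q^{-1}Z_LQ,\qquad S_{L+1}=S_1Q^{-1}Z_LQ
\end{equation}
for even $L$. By Eq.~(\ref{magic}), $S_1$ consists of two SO(4) layers. Thus everything in Eq.~(\ref{reduce}) other than $Z_L$ takes at most eight layers, or a time $8\pi/\kappa$. This is the only place where the smaller coupling is needed.

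The second half period is obtained by reversal. The first half is a finite product of kicks and of free evolutions with $\mu_j=0$. The kick $c_j\to(-1)^jc_j$ changes the sign of this free Hamiltonian. Every factor therefore has an exact inverse of the same duration. Applying the inverses in the opposite order gives $U(2\tau)=1$ exactly, at any finite $\Delta t$.

It remains to produce $Z_L$. Swapping the $f_j$ on the bonds $(2m,2m+1)$ and then on the bonds $(2m+1,2m+2)$ gives $Z_2$, as in Ref.~\cite{Budich}. Hence $Z_L$ can be made in the time $\pi L/(2J)$, which proves (B). Each bond is idle half of the time in this scheme, and the next two subsections recover that factor of two.

\subsection{Short-range corrections}\label{slow}

From here on, all operators act on the amplitudes $\psi_x$ of $\sum_x\psi_xf_x^\dag$. They act on the hole amplitudes by complex conjugation, so norms of errors are the same in the full spinor space.

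Let $G$ be a bounded Hermitian matrix with $G_{xy}=0$ for $|x-y|>n$, where $n\ge1$, and with
\begin{equation}\label{rho}
\sum_y|x-y|\,|G_{xy}|\le\rho\quad\mbox{for all }x.
\end{equation}
We claim that, for any $\beta\ge1$, the unitary $e^{-iG}$ can be produced with
\begin{equation}\label{cost}
\mbox{error}\le2\rho e^{-\beta},\qquad\mbox{time}=O[(\rho+n\beta)/J].
\end{equation}
The proof is a single-particle version of the block decomposition of Refs.~\cite{Osborne,Haah}.

Put $r=\lceil2\rho+n(1+\beta)\rceil$ and cut the chain into blocks of $2r$ sites. Write $G=G_0+G_1$, where $G_1$ collects the elements that cross a cut. Then $\|G_1\|\le\rho$ by the Schur test. Let $\Pi_m$ and $\Pi_m'$ project onto the $2n$ and the $2r$ sites centered at the $m$th cut, respectively, so that $G_1=\sum_m\Pi_mG_1\Pi_m$. In the interaction picture, $e^{-iG}$ is $e^{-iG_0}$ times the evolution over $0\le s\le1$ generated by
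\begin{equation}
K(s)G_1K(s)^\dag,\qquad K(s)=\sum_me^{isG_0}\Pi_m .
\end{equation}
We compare $K$ with $K'=\sum_m\Pi_m'e^{isG_0}\Pi_m$. Both have norm at most one. The difference $K-K'$ is a direct sum of pieces, each leading from the $n$ sites at one end of a block to the opposite half of that block.

To bound these pieces we use exponential weights \cite{CT}. Let $X$ be the position operator within a block. Since $|e^u-1|\le2|u|$ for $|u|\le1$, the Schur test gives
\begin{equation}
\|e^{\pm X/n}G_0e^{\mp X/n}-G_0\|\le2\rho/n .
\end{equation}
Therefore $\|e^{\pm X/n}e^{isG_0}e^{\mp X/n}\|\le e^{2\rho/n}$, and
\begin{equation}
\|K-K'\|\le e^{[2\rho-(r-n)]/n}\le e^{-\beta}.
\end{equation}
Replacing $K$ by $K'$ changes the generator, and hence the evolution, by at most $2\rho e^{-\beta}$. The new generator is block diagonal with respect to the $\Pi_m'$.

We have thus approximated $e^{-iG}$ by a product of two unitaries, each block diagonal with blocks of $2r$ sites. Any $N\times N$ unitary is a product of $N$ layers of nearest-neighbor U(2) gates and on-site phases \cite{Clements}. So $4r$ layers suffice, which proves Eq.~(\ref{cost}).

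\subsection{Reaching the speed limit}

Let $\psi(k)=\sum_x\psi_xe^{-ikx}$, and let $\Gamma=(-1)^x$ be the sublattice sign, which shifts $k$ by $\pi$. On the pseudospinor $(\psi(k),\psi(k+\pi))$, $0\le k<\pi$, the operator $\Gamma$ acts as $\sigma_x$. A real function with $F(k+\pi)=-F(k)$ acts as $F(k)\sigma_z$, and the Hermitian operator $i\Gamma F$ acts as $F(k)\sigma_y$. The target (\ref{Z}) becomes
\begin{equation}
Z_L=e^{-iLk\sigma_x}.
\end{equation}
Uniform hopping has the dispersion $-2J\cos k$. Acting for the time $\pi\nu/J$, with $\nu$ a positive integer, it produces
\begin{equation}\label{free}
e^{2\pi i\nu\cos(k)\sigma_z}.
\end{equation}

We first make this evolution trivial near the band edges. Fix a smooth function $\chi$ that equals $1$ on $[-1,1]$ and vanishes outside $[-2,2]$. Fix also a smooth function $\zeta_0$ that equals $-1$ to the left of $-1$ and $+1$ to the right of $1$. For $0<\eta<\pi/4$ and $|k|\le\pi/2$, define
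\begin{equation}
\delta(k)=\chi(k/\eta)(1-\cos k),\qquad\zeta(k)=\zeta_0(k/\eta).
\end{equation}
Extend both functions so that they change sign under $k\to k+\pi$; the extensions are smooth. The modified dispersion $\xi(k)=\cos k+\delta(k)$ equals $1$ for $|k|\le\eta$ and $-1$ for $|k-\pi|\le\eta$. Also, $\zeta=1$ on $[\eta,\pi-\eta]$.

One step of the protocol is
\begin{equation}\label{step}
W=V^\dag e^{2\pi i\nu\delta\sigma_z}e^{2\pi i\nu\cos(k)\sigma_z}V,\qquad V=e^{i\pi\zeta\sigma_y/4}.
\end{equation}
For $\eta\le k\le\pi-\eta$ we have $V^\dag\sigma_zV=\sigma_x$. For the remaining $k$ in $[0,\pi]$, we have $e^{2\pi i\nu\xi\sigma_z}=1=e^{2\pi i\nu\xi\sigma_x}$, because $\nu$ is an integer. Hence, exactly and for all $k$ in $[0,\pi]$,
\begin{equation}\label{W}
W=e^{-i\phi(k)\sigma_x},\qquad\phi(k)=2\pi\nu[1-\xi(k)].
\end{equation}
The phase $\phi$ is constant near each end of the interval, with $\phi(0)=0$ and $\phi(\pi)=4\pi\nu$. It extends smoothly to all real $k$ by $\phi(k+\pi)=\phi(k)+4\pi\nu$. So $W$ moves the two sublattices in opposite directions by $4\nu$ sites on average, though still with dispersion.

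Conjugating $W$ by the kick $\psi_x\to e^{iAx}\psi_x$ replaces $\phi(k)$ by $\phi(k-A)$. Perform $M$ steps with $A=\pi m/M$, $m=0,\dots,M-1$. They commute, and their phases add up to
\begin{equation}\label{sum}
\sum_{m=0}^{M-1}\phi(k-\pi m/M)=L_0k+\Psi(k),\qquad L_0=4\nu M .
\end{equation}
Here $\Psi$ is smooth and has period $\pi/M$. A final correction $e^{i\Psi\sigma_x}$ gives exactly $Z_{L_0}$. The $M$ free evolutions (\ref{free}) take the total time
\begin{equation}\label{lead}
\frac{\pi\nu M}{J}=\frac{\pi L_0}{4J},
\end{equation}
which is the speed limit.

We now bound the cost of the $3M+1$ corrections. Each has the form $e^{-iG}$, where $G$ is $F$, $\Gamma F$ or $i\Gamma F$, and $F$ is a fixed multiple of $\zeta$, $\nu\delta$ or $\Psi$. In all cases $|G_{xy}|=|F_{x-y}|$, where the $F_\ell$ are the Fourier coefficients of $F$. So Eq.~(\ref{rho}) holds with $\rho=\sum_{\ell\ne0}|(F')_\ell|$. Below, $\|\cdot\|_{L^1}$ is the integral of the modulus over a period $2\pi$. From $2\pi|(F')_\ell|\le\min(\|F'\|_{L^1},\|F'''\|_{L^1}/\ell^2)$ we get
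\begin{equation}
\rho=O\big[(\|F'\|_{L^1}\|F'''\|_{L^1})^{1/2}\big].
\end{equation}
By scaling, these two norms are $O(1)$ and $O(\eta^{-2})$ for $\zeta$, and $O(\eta^2)$ and $O(1)$ for $\delta$. Thus
\begin{equation}\label{rho1}
\rho_\zeta=O(1/\eta),\qquad\rho_{\nu\delta}=O(\nu\eta).
\end{equation}
Next, $\|\phi'''\|_{L^1}=O(\nu)$, so $(\phi')_\ell=O(\nu/\ell^2)$. The sum in Eq.~(\ref{sum}) retains only the harmonics $\ell$ divisible by $2M$, and multiplies them by $M$. Therefore
\begin{equation}\label{rho2}
\rho_\Psi=O(\nu/M).
\end{equation}

For large even $L$, choose
\begin{eqnarray}
&&M=\lceil L^{1/5}\rceil,\qquad\nu=\lfloor L/(4M)\rfloor,\qquad\eta=L^{-2/5},\nonumber\\
&&n=\lceil L^{13/30}\rceil,\qquad\beta=L^{1/30}.
\end{eqnarray}
To apply Sec.~\ref{slow}, discard the elements of each $G$ with $|x-y|>n$. This preserves Hermiticity and does not increase $\rho$. For every $m\ge2$, the $m$th derivative of each $F$ is $O(L\eta^{-m})$, with a constant depending only on $m$. The truncation therefore changes $e^{-iG}$ by at most
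\begin{equation}
\sum_{|\ell|>n}|F_\ell|=O[Ln(\eta n)^{-m}]=O(L^{2-m/30}).
\end{equation}
Since $m$ is arbitrary, this is smaller than any power of $1/L$. The same holds for the error $2\rho e^{-\beta}$ in Eq.~(\ref{cost}), and hence for the sum of the errors of all $3M+1$ corrections.

As for the time, Eq.~(\ref{rho1}) gives $\rho=O(L^{2/5})$, while $n\beta=O(L^{7/15})$. The $3M$ corrections inside the steps thus take $O(ML^{7/15}/J)=O(L^{2/3}/J)$. By Eq.~(\ref{rho2}), the final correction takes $O(L^{3/5}/J)$. The remaining displacement $L-L_0$ is even and less than $4M$, so swaps complete it in the time $O(L^{1/5}/J)$. None of these constants depends on the chain or on $p$. Together with Eq.~(\ref{lead}), we have produced $Z_L$ in the time $\pi L/(4J)+O(L^{2/3}/J)$. Equation (\ref{reduce}), a sufficiently small $\Delta t$, and the reversed second half period now give (C).

\section{Summary}

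Perfect ZB does not require a fine-tuned Kitaev chain, and its amplitude is not limited to one site. In any chain with $\kappa>0$ and $\Lambda<\infty$, gate pulses produce exactly periodic oscillations of any amplitude and arbitrarily small distortion. Because every fermion operator returns to itself after a period, the drive causes no heating from one period to the next. At large amplitude the optimal speed is $4J/\pi$. In a uniform chain with $|w|\gg|d|$, this exceeds the speed obtained by restoring the fine-tuned point by the factor $|w/d|$. The pairing enters the half period only through an additive constant.

These results have definite limits. The kicks are idealized, and our estimate calls for a spacing $\Delta t$ of order $\epsilon/(\Lambda^2\tau)$. As in Eq.~(\ref{magic}), the shape of a narrow packet is restored only at the turning points. We have not shown that $\epsilon=0$ can be reached away from the fine-tuned point, nor that the exponent $2/3$ is optimal. Finally, the speed limit is proved only for quadratic Hamiltonians.

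\end{document}
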